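\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cost}{cost}

\title{\scshape Toom's stability theorem for three states}
\author{Claude}
\date{Autonomous unpublished manuscript}

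\begin{document}
\maketitle

\begin{abstract}
We determine which monotone cellular automata with three ordered states are stable under small random noise, in every dimension and for every finite neighbourhood. For two states this is Toom's theorem, while for more states an answer was available only in one dimension, by work of G\'acs and T\"orm\"a. Our criterion is decidable: zero must lie in the convex hull of certain linear forms on space-time, which we call rigid. When it fails, arbitrarily weak noise destroys the lowest state. The criterion is also sufficient for any number of states. As an application, we exhibit a stable nearest-neighbour automaton in the plane which needs quadratic time to erase a square, and an unstable one with exactly the same front speeds. The proof relies on chains of Toom contours, applied at unboundedly many nested levels, and on an induction on the dimension.
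\end{abstract}

\section{Introduction}
Monotone cellular automata with noise are basic models of a memory that corrects its own errors. One starts from the configuration which is $0$ everywhere, applies a monotone local rule, and lets each update fail with a small probability. The rule is called stable if the density of non-zero sites remains small forever. For two states, Toom \cite{Toom80} proved that stability is equivalent to the erosion of every finite perturbation in the absence of noise, and also to a simple geometric condition on the rule.

As early as 1976, Toom \cite{Toom76} noticed that with three states erosion no longer implies stability. The problem of characterising stable rules with more than two states has since been solved in one dimension, by G\'acs and T\"orm\"a \cite{GT}. To our knowledge it has remained open in all higher dimensions, even for three states in the plane (see Section~\ref{sec:background}). The goal of the present work is to solve it for three states in arbitrary dimension (Theorem~\ref{th:main}).

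The answer involves a mechanism which is absent from the known cases. In those, stability comes from droplets shrinking at linear speed. With three states, a droplet may be bounded by facets whose speed is zero, but which erase any finite bump placed on them. The layers of a bump disappear one after the other, and each may outlive the previous one by a constant factor. Hence a bump of height $n$ can live for a time exponential in $n$, and we need to show that it is exponentially unlikely to appear, with a better constant. For this we build on an idea of Hartarsky and Toninelli \cite{HT}, developed for kinetically constrained models. It consists in controlling a whole cluster by extracting from it a chain of disjoint Toom contours, which loses only a constant factor.

For four or more states we prove only that our condition is sufficient (Theorem~\ref{th:sufficient}). We do not address the erosion problem without noise.

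\section{Models}
Throughout, $|\cdot|$ denotes the Euclidean norm of a vector and the cardinality of a set.

\subsection{Monotone automata with noise}
Fix $d,m\ge1$, a finite set $\mathcal N\subset\bbZ^d$ and a non-decreasing map $f:\{0,\dots,m\}^{\mathcal N}\to\{0,\dots,m\}$ with $f(0,\dots,0)=0$. Given $\eps\in(0,1)$, each $(x,t)\in\bbZ^d\times\{1,2,\dots\}$ is independently declared \emph{faulty} with probability $\eps$. We set $\eta_0\equiv0$ and
\[
\eta_t(x)=\begin{cases}m&(x,t)\text{ is faulty},\\ f\big((\eta_{t-1}(x+y))_{y\in\mathcal N}\big)&\text{otherwise}.\end{cases}
\]
We say that $f$ is \emph{stable} if $\sup_t\bbP(\eta_t(0)\ne0)\to0$ as $\eps\to0$. By monotonicity, $\eta$ dominates any probabilistic cellular automaton started from $0$ whose updates differ from $f$ with probability at most $\eps$.

\subsection{Rule systems}
\label{subsec:systems}
It will be convenient to work in space-time, and in a slightly larger class of models. Let $D\ge0$ and let $S$ be a finite set of \emph{types}. Elements of $\bbZ^D\times S$ are called \emph{variables}. Distances, balls $B(v,r)$, translations and linear forms refer to the first coordinate of a variable.

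A \emph{system} assigns to each $s\in S$ a finite, possibly empty, family $\cR_s$ of finite non-empty sets of variables. The \emph{rules} of the variable $(z,s)$ are the translates $z+R$ with $R\in\cR_s$. We require a linear form $\tau$ and $\theta\in\bbR^S$ such that $\tau(y)+\theta_{s'}<\theta_s$ whenever $(y,s')\in R\in\cR_s$. We order the variables by their \emph{time} $\tau(z)+\theta_s$, breaking ties arbitrarily, so that the elements of a rule of $v$ are earlier than $v$. Fix $\rho\ge1$ such that they are also at distance at most $\rho$ from $v$. Variables at distance at most $\rho$ are \emph{adjacent}, and connectedness refers to this notion.

Each variable is independently an \emph{error} with probability $\eps$, and $E$ denotes the set of errors. A finite set $U$ of variables is \emph{supported over} a set $Z$ if every variable of $U\setminus E$ has a rule contained in $U\cup Z$. A variable is \emph{infected} if it belongs to a set supported over $\varnothing$.

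The system of an automaton $f$ has $D=d+1$, $S=\{1,\dots,m\}$ and
\begin{equation}
\label{eq:rules}
\cR_s=\{R_\omega:f(\omega)\ge s\},\qquad R_\omega=\{((y,-1),\omega_y):y\in\mathcal N,\ \omega_y\ge1\}.
\end{equation}
If the errors were exactly the variables located at faulty points, then, by induction on $t$, the variable $((x,t),s)$ would be infected if and only if $\eta_t(x)\ge s$. That set of errors is stochastically dominated by independent errors of density $\eps^{1/m}$ and, at positive times, it dominates independent errors of density $\eps/m$. It therefore suffices to study systems.

We will use the Harris inequality and the BK inequality \cite{BK}. The latter states that the probability that several increasing events occur on pairwise disjoint sets of errors is at most the product of their probabilities. We also need an elementary count. For $b\ge1$ and a given variable $v_0$,
\begin{equation}
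\label{eq:count}
\Big|\Big\{(v_1,\dots,v_N):\sum_{l=1}^N|v_l-v_{l-1}|\le Nb\Big\}\Big|\le\Big(e\sum_ve^{-|v-v_0|/b}\Big)^N\le(Cb^D)^N.
\end{equation}

\subsection{Rigid forms}
\begin{definition}[Erosive family]
A family $\cT$ of finite subsets of $\bbZ^D$ is \emph{erosive} if there are linear forms $M_1,\dots,M_k$, with $k\ge2$ and $\sum_iM_i=0$, such that for every $i$ each set of $\cT$ contains a point $y$ with $M_i(y)>0$.
\end{definition}
The empty family is erosive, while a family containing the empty set or a singleton is not. For $m=1$, Toom's theorem says that $f$ is stable if and only if its family of rules is erosive.

\begin{definition}[Rigid form]
\label{def:rigid}
Let $L$ be a linear form on $\bbR^D$, possibly zero, and let $h\in\bbR^S$. The \emph{gain} of an element $(y,s')$ of $R\in\cR_s$ is $L(y)+h_{s'}-h_s$. We call $R$ \emph{tight} if none of its elements has positive gain. Its \emph{trace} is then $\{y:(y,s)\in R,\ L(y)=0\}$. We say that $L$ is \emph{rigid} if, for some $h$ and every $s\in S$, the traces of the tight rules in $\cR_s$ form an erosive family.
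\end{definition}
In words, the half-space $\{(z,s):L(z)+h_s\le0\}$ cannot advance, and each layer on top of it evolves as a two-state automaton satisfying Toom's condition. Positive multiples of rigid forms are rigid. The rigid forms of an automaton are those of its system.

\section{Results}
Our main result is the following dichotomy.
\begin{theorem}[Three states]
\label{th:main}
Let $d\ge1$ and $m=2$. A monotone automaton $f$ is stable if and only if $0$ belongs to the convex hull of its rigid forms. If it does not, then for every $\eps\in(0,1)$ there is $c>0$ such that $\bbP(\eta_t(0)=0)\le e^{-t^c}$ for all $t$ large enough.
\end{theorem}
One of the two implications holds in full generality.
\begin{theorem}[Any number of states]
\label{th:sufficient}
If $0$ belongs to the convex hull of the rigid forms of a system, then the probability that a given variable is infected tends to $0$ as $\eps\to0$. In particular, for all $d,m\ge1$, a monotone automaton satisfying this condition is stable.
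\end{theorem}
\begin{remark}
By Carath\'eodory's theorem, at most $D+1$ forms are needed, both in the convex combination and in each erosive family. The criterion is thus an existential sentence about finitely many real numbers, so stability of three-state automata is decidable. The proof does not use that the two types are ordered. It therefore applies equally to monotone automata with state space $\{0,1\}^2$.
\end{remark}
Our last result shows that the one-dimensional criterion, which is phrased in terms of front speeds, has no analogue in the plane. Let $f^{\mathrm{up}}$ be the three-state automaton on $\bbZ^2$ in which only the following changes occur:
\begin{itemize}
\item a $1$ becomes $0$ if its east neighbour is $0$;
\item a $2$ becomes $1$ if its west neighbour is not $2$ and its north neighbour is $0$.
\end{itemize}
Let $f^{\mathrm{sym}}$ be defined in the same way, with ``north neighbour'' replaced by ``north or south neighbour''. Both are monotone.
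\begin{theorem}[Stability without linear erosion]
\label{th:example}
The automaton $f^{\mathrm{sym}}$ is stable and $f^{\mathrm{up}}$ is not. Without noise, both need at least $n^2$ steps to erase an $n\times n$ square of $2$s. Started from one constant state on a half-plane and another on its complement, their evolutions differ only at a bounded distance from the initial boundary.
\end{theorem}

\section{Background}
\label{sec:background}
We refer to \cite{Gacs23} for a survey of the subject. For two states, the contour argument of \cite{Toom80} was revisited in \cite{BS,Gacs95,SST}, while a proof by renormalisation was given in \cite{BG} and adapted to continuous time in \cite{Gray99}. In all these works one starts from the fact that droplets shrink at linear speed.

For more states and $d=1$, Galperin \cite{Galperin} characterised eroders through the speeds of the fronts between constant states. G\'acs and T\"orm\"a \cite{GT} proved that such an automaton is stable if and only if there is a chain of invariant constant states from $0$ to $m$ in which a long interval of each state shrinks, at linear speed, in a sea of the previous one. For $d\ge2$ we know of no characterisation of stability for any $m\ge2$. Lima de Menezes and Toom \cite{MT} found a planar three-state eroder whose erosion time is not linear, and showed that it is unstable. The automata of Theorem~\ref{th:example} are variations on this theme. Deterministic planar three-state automata were further studied in \cite{SRT}. We are not aware of an earlier stable monotone automaton which does not erode in linear time.

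Let us also indicate the origin of our tools. Lemma~\ref{lem:contour} is a version of Toom's contour lemma, in the spirit of \cite{BS,Gacs95}, extended to large sources, long jumps and a floor. The greedy extraction in Lemma~\ref{lem:chain} is the chain argument of \cite[Section 9]{HT}. Viewing an automaton as a bootstrap percolation in space-time is as in \cite{Hartarsky22}, and the growth argument of Section~\ref{sec:invasion} is of the kind used since \cite{Schonmann}. The recursion on half-spaces in Section~\ref{sec:necessity} was suggested by the strategies used for multi-dimensional energy games \cite{CJLS}.

\section{Outline of the proof}
We begin with Theorem~\ref{th:sufficient}. Each rigid form defines integer levels. We study \emph{islands}, that is, connected sets which are infected when everything below their lowest level is declared infected. The aim is to show that their diameter has a polynomial tail.

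The first step (Section~\ref{sec:flat}) uses rigidity. By chaining Toom contours, we show that the diameter of an island exceeds the total size of some disjoint higher islands and errors by at most a constant factor. Iterating, an island of diameter $\ell$ whose height is less than $c\log\ell$ is extremely unlikely.

The second step (Section~\ref{sec:tall}) uses that the forms sum to zero. We build a contour whose edges jump from a variable to the top of its island. Typically, the height gained pays for the entropy of the jump. This fails only for the flat islands of the first step, and we choose the jumps so that many of these are disjoint. Hence, heights have an exponential tail with a large rate. Each of the two steps needs the conclusion of the other, and an induction on the number of variables closes the loop (Section~\ref{sec:sufficient}). Both rest on one contour lemma (Section~\ref{sec:contours}).

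For the converse, we show in Section~\ref{sec:invasion} that if half-spaces advance under noise in a whole hemisphere of directions, then infection takes over. A half-space which does not advance has a boundary layer, which is a system of smaller dimension. By induction, its direction is a convex combination of rigid forms (Section~\ref{sec:necessity}). Theorem~\ref{th:example} is proved in Section~\ref{sec:example}.

\section{Toom contours}
\label{sec:contours}
This section is deterministic. The \emph{size} of a finite non-empty set $U$ of variables is $\ell(U)=1+\diam(U)$.

Let $U$ be partitioned into connected \emph{blocks}, which are totally ordered. For a block $B$, let $\cC(B)$ be the component containing $B$ in the union of $B$ and all earlier blocks. Let $k\ge2$ and let $\phi_1,\dots,\phi_k:U\to\bbR$ satisfy
\[
\Big|\sum_i\phi_i(x)\Big|\le C_1,\qquad|\phi_i(x)-\phi_i(y)|\le C_1(1+|x-y|).
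\]
Some variables, possibly none, are declared \emph{low}, and they satisfy $\phi_1\le a$. Some blocks are declared \emph{sources}. Every other block is a singleton $\{x\}$, equipped with \emph{jumps}
\[
J_i(x)\in\cC(x)\setminus\{x\},\qquad\phi_i(J_i(x))-\phi_i(x)\ge1.
\]
We require that $J_1(x)$ is always defined, and that all $J_i(x)$ are defined if $\cC(x)$ has no low variable.

A \emph{contour} is a connected graph on variables of $U$, together with a set $\cP$ of sources, each containing a vertex. Each edge is either a jump $(x,J_i(x))$, of cost $\phi_i(J_i(x))-\phi_i(x)$, or a \emph{link} $(x,y)$, of cost $1+|x-y|$. The two ends of a link must be at distance at most $\rho$ from a common block. The \emph{weight} of the contour is $w=\sum_{P\in\cP}\ell(P)$.

\begin{lemma}
\label{lem:contour}
There is $K=K(k,C_1,\rho)$ such that the following holds for every $\cC=\cC(B)$.
\begin{enumerate}
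\item[(a)] If $\cC$ has no low variable and $x_1,\dots,x_k\in\cC$, then there is a contour in $\cC$ containing these variables with $\cost+\sum_i\phi_i(x_i)\le K(2w-1)$.
\item[(b)] If $\cC$ has a low variable and $x_1\in\cC$, then there is a contour in $\cC$ containing $x_1$ with $\cost+\phi_1(x_1)-a\le2Kw$.
\end{enumerate}
Moreover, if the contour uses the jumps $J_i$ both at $x$ and at an earlier $x'$, then
\begin{equation}
\label{eq:star}
J_i(x)\notin\cC(x')\setminus\{x'\}.
\end{equation}
\end{lemma}
\begin{proof}
We proceed by induction on $B$ and call the $x_i$ \emph{marks}. Note that each component of $\cC\setminus B$ equals $\cC(B')$ for an earlier block $B'$. If $B=\{x\}$ is not a source, we first replace each mark $x_i=x$ by $J_i(x)$ and add that jump to the contour. The cost of the jump equals the increase of $\phi_i$, so it suffices to treat the new marks. Thus, $B$ contains marks only if it is a source. Fix $b\in B$ and, in each component of $\cC\setminus B$, a variable adjacent to $B$.

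(a) Let $\cC_1,\dots,\cC_r$ be the components of $\cC\setminus B$ containing marks, and let $z_1,\dots,z_r$ be their chosen variables. If one of them contains all the marks, we use the induction hypothesis in it. Otherwise, $B$ is a source or $r\ge2$. In each $\cC_l$ we apply the induction hypothesis to the marks $x_i^l$, where $x_i^l=x_i$ if $x_i\in\cC_l$ and $x_i^l=z_l$ otherwise. We link $b$ to all $z_l$ and to the marks in $B$, which yields a connected graph. Replacing all these variables by $b$, we see that
\[
\sum_{l}\sum_i\phi_i(x^l_i)=\sum_i\phi_i(x_i)+(r-1)\sum_i\phi_i(b)+O(\ell(B))=\sum_i\phi_i(x_i)+O(\ell(B)).
\]
The links also cost $O(\ell(B))$. For $K$ large we obtain
\[
\cost+\sum_i\phi_i(x_i)\le K\Big(2\sum_lw_l-r+\ell(B)\Big),
\]
where $w_l$ is the weight of the contour in $\cC_l$. If $B$ is a source, we add it to $\cP$. If not, $\ell(B)=1$ and $r\ge2$. In both cases (a) follows.

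(b) If $x_1$ lies in a component of $\cC\setminus B$ with a low variable, we use the induction hypothesis there. Otherwise, we define $z$ and $z'$ as follows. If $x_1\in B$, let $z=x_1$. If not, let $z$ be the chosen variable of the component of $x_1$, and apply (a) in that component to $(x_1,z,\dots,z)$. This gives a contour of some weight $w_1$ with
\[
\cost+\phi_1(x_1)-\phi_1(z)\le K(2w_1-1)+C_1.
\]
Let $z'$ be a low variable of $B$, if there is one. If there is none, let $z'$ be the chosen variable of a component with a low variable, and apply (b) to $z'$ in that component. Finally, link $b$ to $z$ and $z'$. The cost of these links, the term $C_1$ and $\phi_1(z)-\phi_1(z')$ add up to at most $K\ell(B)$. If $B$ is a source, this is paid for by adding it to $\cP$. If not, it is paid for by the term $-K$ above.

Finally, suppose that $y=J_i(x)\in\cC(x')\setminus\{x'\}$. After the jump at $x$, the variable $y$ remains the $i$-th mark of each component containing it, until its own block is removed. In particular, if the construction reaches $\cC(x')$, then its $i$-th mark is $y$ and not $x'$, so the jump $J_i$ is not used at $x'$.
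\end{proof}

\section{Chains of contours and flat islands}
\label{sec:flat}
In Sections~\ref{sec:flat} to~\ref{sec:sufficient} we assume the hypothesis of Theorem~\ref{th:sufficient}. After rescaling, there are rigid forms $L_1,\dots,L_k$, with $k\ge2$ and offsets $h^1,\dots,h^k$, such that $\sum_iL_i=0$ and all positive gains are at least $1$. Define the \emph{levels}
\[
\psi_i(z,s)=\lfloor L_i(z)+h^i_s\rfloor.
\]
Then $\sum_i\psi_i$ is bounded, and the levels of adjacent variables differ by at most some $C_0\ge1$. By Definition~\ref{def:rigid}, every rule of a variable $v$ contains an element whose level $\psi_i$ is at least $\psi_i(v)$. Constants denoted by $C$ depend only on the system and on these forms, and may change from line to line.

\subsection{Islands}
\begin{definition}[Island]
An \emph{$i$-island} is a finite non-empty connected set $U$ which is supported over $\{\psi_i<a\}$, where $a=\min_U\psi_i$. Its \emph{roots} are its variables of level $a$, and its \emph{height} is $n(U)=\max_U\psi_i-a$.
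\end{definition}
The event that a given set $U$ is an $i$-island is increasing and depends only on the errors in $U$. Thus, the BK inequality applies to disjoint islands.

\begin{observation}
\label{obs:islands}
Let $U$ be an $i$-island. For any $x_0$ and $b$, each component of $\{x\in U:x\le x_0,\ \psi_i(x)\ge b\}$ is an $i$-island. Moreover, the earliest variable of maximal level in $U$ is an error.
\end{observation}
Indeed, the elements of a rule supporting $x$ are earlier than $x$ and adjacent to it. Hence they lie in the same component, unless their level is less than $\max(a,b)$. Furthermore, one of them has level at least $\psi_i(x)$.

The \emph{pieces} of an $i$-island $U$ with minimal level $a$ are the components of $U\cap\{\psi_i>a\}$ and the singletons formed by the errors of $U$ at level $a$. They are pairwise disjoint $i$-islands, and we fix a root in each. Below, a \emph{walk} is any finite sequence of variables, and its length is the sum of the distances between consecutive ones.

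\begin{lemma}
\label{lem:chain}
There is a constant $C_*\ge1$ such that every $i$-island $U$ with root $v$ has a set of pieces, of total size $\Sigma\ge\ell(U)/C_*$, whose roots lie on a walk from $v$ of length at most $C_*\Sigma$.
\end{lemma}
\begin{proof}
We first find, for each $u\in U$, a non-empty set $\cP(u)$ of pieces, of total size $w(u)$, and a closed walk of length at most $Cw(u)$ through $u$ and their roots. If $u$ lies in a piece, we take that piece.

Otherwise, $u$ has level $a$ and is not an error. Let $s$ be its type. Let $M_1,\dots,M_{k'}$ be the forms showing that the traces of type $s$ are erosive, scaled so that their positive values on traces are at least $1$. We apply Lemma~\ref{lem:contour} with no low variables. The blocks are first the pieces, which are the sources, and then, in their usual order, the variables of $U\setminus E$ of type $s$ and level $a$. Let $\phi_j$ equal $M_j$ outside the pieces and $M_j+C$ on them. Consider a block $\{x\}$ which is not a source, and a rule supporting $x$. If this rule has an element of positive gain, then that element lies in a piece and serves as $J_j(x)$ for all $j$, provided $C$ is large. If the rule is tight, its trace provides, for each $j$, an element of type $s$ and level $a$ on which $M_j$ is larger by at least $1$. This element belongs to $U$, and we take it as $J_j(x)$. All jumps have length at most $\rho$. Lemma~\ref{lem:contour}(a) with all marks equal to $u$ gives a contour with $w\ge1$ and total length at most $Cw$. A tour of this contour, with detours to the roots, is the desired walk.

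We now extract a chain. Go through the variables $u\in U$ in order of decreasing $w(u)$, and retain $u$ if $\cP(u)$ shares no piece with the sets retained before. Each $u\in U$ shares a piece with a retained $u'$ such that $w(u')\ge w(u)$, so $|u-u'|\le Cw(u')$. Thus, the balls $B(u',Cw(u'))$ around retained variables cover the connected set $U$, and each contains a variable of $U$. Let $\Sigma$ be the sum of the retained $w(u')$. It follows that $\ell(U)\le C\Sigma$, and that some walk from $v$ of length at most $C\Sigma$ visits all retained variables. Inserting their closed walks completes the proof.
\end{proof}

\subsection{Flat islands}
Given $\delta>0$ and an integer $T\ge0$, consider the following statement.
\begin{quote}
$\mathrm H(T)$: for all $i$, $v$ and $\ell\ge1$, the probability that $v$ is a root of an $i$-island $U$ with $|U|\le T$ and $\ell(U)\ge\ell$ is at most $\delta\ell^{-4D-2}$.
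\end{quote}
Set $C_2=8C_*$.

\begin{lemma}
\label{lem:flat}
There is $\delta_0>0$ such that the following holds if $\eps\le\delta\le\delta_0$ and $\mathrm H(T-1)$ is true. For all $i$, $v$, $n\ge0$ and $\ell\ge1$, the probability that $v$ is a root of an $i$-island $U$ with $|U|\le T$, $n(U)\le n$ and $\ell(U)\ge\ell$ is at most $\exp(-\ell/C_2^{n+1})$.
\end{lemma}
\begin{proof}
We use induction on $n$. A piece of such an island is either a single error or an island with at most $T-1$ variables and height at most $n-1$. For $n=0$ only the first case occurs. Take $\delta_0\le1/e$. We combine $\mathrm H(T-1)$ and the induction hypothesis through a geometric mean. This shows that a given variable is the root of a set of one of these two kinds, of size at least $\lambda\ge1$, with probability at most
\begin{equation}
\label{eq:piece}
2\delta^{1/2}\lambda^{-2D-1}\exp\big(-\lambda/(2C_2^n)\big).
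\end{equation}

Take the pieces given by Lemma~\ref{lem:chain}. For $\lambda\in\{1,2,4,\dots\}$, let $N_\lambda$ be the number of those with size in $[\lambda,2\lambda)$. If their total size is less than $\Sigma/(4\lambda)$, discard them and reset $N_\lambda=0$. The total size discarded is at most $\Sigma/2$, so
\[
\sum_\lambda\lambda N_\lambda\ge\Sigma/4\ge\ell/(4C_*).
\]
Moreover, $\Sigma\le8\lambda^2N_\lambda$ whenever $N_\lambda\ne0$. By \eqref{eq:count}, there are at most $(C\lambda^{2D})^{N_\lambda}$ choices for the roots of the pieces counted by $N_\lambda$. By the BK inequality and \eqref{eq:piece}, the probability in the statement is at most
\[
\exp\big(-\ell/(8C_*C_2^n)\big)\sum_{(N_\lambda)\not\equiv0}\ \prod_\lambda\big(C\delta^{1/2}/\lambda\big)^{N_\lambda}.
\]
The sum is at most $1$ if $\delta_0$ is small enough.
\end{proof}

We say that an island has \emph{class} $j\ge1$ if $2^{j-1}\le\ell(U)<2^j$. It is \emph{flat} if, in addition, $n(U)<c_0j$, where $c_0=1/(2\log_2C_2)\le1$. Let $p_j$ be the supremum, over $i$ and $v$, of the probability that $v$ is a root of a flat $i$-island of class $j$ with at most $T$ variables. Every island contains an error, so under the assumptions of Lemma~\ref{lem:flat} we have
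\begin{equation}
\label{eq:pj}
p_j\le\min\Big(C2^{Dj}\eps,\ \exp\big(-2^{j/2}/(2C_2)\big)\Big).
\end{equation}

\section{Tall islands}
\label{sec:tall}
We now show that heights have an exponential tail, whose rate diverges as $\eps\to0$.
\begin{lemma}
\label{lem:tall}
There are a constant $n_0$ and a function $\zeta(\eps)$, which tends to $0$ as $\eps\to0$ and depends neither on $T$ nor on $\delta$, such that the following holds under the assumptions of Lemma~\ref{lem:flat}. For all $i$, $u$ and $n\ge n_0$, the probability that $u$ belongs to an $i$-island $U$ with $|U|\le T$ and $\psi_i(u)-\min_U\psi_i\ge n$ is at most $\zeta(\eps)^n$.
\end{lemma}
\begin{proof}
Relabelling the forms, assume that $U$ is a $1$-island, with minimal level $a$. We apply Lemma~\ref{lem:contour} to $U$. The blocks are the single variables in their usual order, the sources are the errors, and $\phi_i=\psi_i+\mathbf 1_E$. A variable is low if $\psi_1<a+C_0$, so $a+C_0$ plays the role of $a$ in that lemma.

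\smallskip\noindent\textbf{Step 1: the jumps.}
For $x\in U\setminus E$, let $V_i(x)$ be the component of $x$ in
\[
\{y\in U:y\le x,\ \psi_i(y)\ge\psi_i(x)\}.
\]
By Observation~\ref{obs:islands}, $V_1(x)$ is a $1$-island with root $x$. If $\cC(x)$ has no low variable, then it is supported over $\varnothing$, so $V_i(x)$ is an $i$-island with root $x$ for every $i$.

Given an $i$-island $V$, we define a sequence $V=V^0\supset V^1\supset\cdots$ as follows. If the latest variable of $V^r$ is its only variable of maximal level, we stop and call that variable $y(V)$. Otherwise, we remove the latest variable. Among the resulting components which contain a variable of maximal level, we let $V^{r+1}$ be one of largest cardinality. Each $V^r$ is an island with the same maximal level as $V$, so $y(V)$ is an error by Observation~\ref{obs:islands}. We set $J_i(x)=y(V_i(x))$. This jump has cost $n(V_i(x))+1$. We define its class to be that of $V_i(x)$, and we call it flat if $V_i(x)$ is flat.

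Lemma~\ref{lem:contour}(b) gives a contour containing $u$ and $N$ errors, with $\cost+n\le2KN+C_0$. Let $Q$ be its number of links plus the sum of the classes of its jumps. Let $F$ be the sum of the classes of its flat jumps. The class of any other jump is at most $1/c_0$ times its cost, so $Q+n\le CN+C+F$. Taking $n_0$ large, we obtain that
\begin{equation}
\label{eq:alternative}
N\ge(Q+n)/C\qquad\text{or}\qquad F\ge(Q+n)/4.
\end{equation}

\smallskip\noindent\textbf{Step 2: many flat islands are disjoint.}
Consider two jumps $J_i$ of the contour, at $x$ and at an earlier $x'$, with $\psi_i(x)=\psi_i(x')$. Set $V=V_i(x)$ and $V'=V_i(x')$. These are components of initial segments of the same set, so either they are disjoint or $V'\subset V$.

Suppose that $V'\subset V$. By \eqref{eq:star} and the fact that $x'$ is not an error, $y(V)\notin V'$. Let $V^r$ be the last set of the sequence above which contains $V'$. The latest variable of $V^r$ is not in $V'$, for otherwise $V'=V^r\ni y(V)$. So $V'$ lies in one of the components left after removing that variable, and this component is not $V^{r+1}$. Either it has no variable of maximal level, or its cardinality is at most $|V|/2$. In both cases,
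\[
n(V')+\lfloor\log_2|V'|\rfloor<n(V)+\lfloor\log_2|V|\rfloor.
\]

Now sort the flat jumps of class $j$ into groups according to three data: the index $i$, the residue of $\psi_i(x)$ modulo $j+1$, and the value of $n(V_i(x))+\lfloor\log_2|V_i(x)|\rfloor$. There are at most $Cj^2$ groups. Within a group the islands are pairwise disjoint. If their roots have the same level, we have just proved this. If not, it holds because their heights are less than $j$. For some $j$ there are at least $F/(2j^3)$ flat jumps of class $j$. Hence, for some $i$ and $j$, at least $F/(Cj^5)$ vertices of the contour are roots of pairwise disjoint flat $i$-islands of class $j$.

\smallskip\noindent\textbf{Step 3: union bound.}
Links have length at most $2\rho$ and jumps of class $j$ have length less than $2^j$. Touring a spanning tree from $u$, we see that there are at most $C^{Q+1}$ possible vertex sets for a given $Q$, and each has at most $Q+1$ elements. The same bound, with a larger $C$, accounts for the choice of a subset of the vertices, of $i$, and of $j\le Q$. By \eqref{eq:alternative} and the BK inequality, the probability in the statement is at most
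\[
\sum_{Q\ge0}C^{Q+1}\Big(\eps^{1/C}+\sup_{j\ge1}p_j^{1/(Cj^5)}\Big)^{Q+n}.
\]
By \eqref{eq:pj}, the quantity in brackets tends to $0$ as $\eps\to0$, uniformly in $T$ and $\delta$.
\end{proof}

\section{Assembling Theorem~\ref{th:sufficient}}
\label{sec:sufficient}
Fix $\delta\in(0,\delta_0]$. We claim that for $\eps$ small enough $\mathrm H(T)$ holds for all $T$. The statement $\mathrm H(0)$ is trivial, so assume $\mathrm H(T-1)$. Let $q_j$ be the probability that $v$ is a root of an $i$-island of class $j$ with at most $T$ variables. Such an island contains an error, so $q_j\le C2^{Dj}\eps$. Furthermore, either it is flat, or it has a variable within distance $2^j$ of $v$ whose level is at least $\psi_i(v)+c_0j$. By \eqref{eq:pj} and Lemma~\ref{lem:tall}, for $j\ge n_0/c_0$ and $\zeta(\eps)\le1$ we get
\[
q_j\le\exp\big(-2^{j/2}/(2C_2)\big)+C2^{Dj}\zeta(\eps)^{c_0j}.
\]
We use this bound for $j$ larger than a constant depending on $\delta$, and the previous one for the remaining $j$. For $\eps$ small enough, independently of $T$, this gives $q_j\le\delta2^{-(4D+3)j}$ for all $j\ge1$. Summing over $j$ with $2^j>\ell$ yields $\mathrm H(T)$.

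If $v$ is infected, it belongs to a connected set supported over $\varnothing$. By Observation~\ref{obs:islands}, it is then a root of a $1$-island. Taking $\ell=1$ and $T\to\infty$, this has probability at most $\delta$. Since $\delta$ is arbitrary, Theorem~\ref{th:sufficient} is proved.

\section{Invasive directions}
\label{sec:invasion}
We turn to instability. From now on $\eps\in(0,1)$ is fixed and constants may depend on it. We say that a variable $v$ is \emph{$r$-reached} from $Z$ if $v\in Z$, or if $v$ belongs to a subset of $B(v,r)$ supported over $Z\cap B(v,r)$. This event is increasing and depends only on the errors in $B(v,r)$. We say that $Z$ \emph{fills} $v$ if, for some $c>0$ and all large $r$, the variable $v$ is $r$-reached from $Z$ with probability at least $1-e^{-r^c}$.

In this section $D\ge1$ and every type has at least one rule. A linear form $L$ of norm $1$ is \emph{invasive} if, for some $\gamma>0$, the set $\{L\le-\gamma\}$ fills $(0,s)$ for every type $s$. We first show that a half-space which advances at all does so at linear speed.

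\begin{lemma}
\label{lem:speed}
If $L$ is invasive, there is $C$ such that, for all $n\ge1$ and all $s$, the variable $(0,s)$ is $Cn$-reached from $\{L\le-n\}$ with probability at least $1-Ce^{-n/C}$.
\end{lemma}
\begin{proof}
Fix $r\ge\rho$ large. Call $v$ \emph{good} if it is $r$-reached from $Z_v=\{L\le L(v)-\gamma\}$, and \emph{bad} otherwise. The \emph{parents} of a good $v$ are the variables of $Z_v\cap B(v,r)$ earlier than $v$. The parents of a bad $v$ are the elements of one of its rules. In both cases $v$ is $r$-reached from the set of its parents.

A \emph{lineage} is a sequence $v_0=(0,s),v_1,\dots,v_n$ in which each variable is a parent of the previous one. Its variables are distinct. The variable $v_0$ is $(n+1)r$-reached from the set of endpoints of lineages. If a lineage has at most $\beta n$ bad variables, where $\beta=\gamma/(2\gamma+2\rho)$, then $L(v_n)\le-\gamma n/2$.

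If it has more, then it contains $\nu=\lceil\beta n/(C'r^D)\rceil$ bad variables at mutual distances larger than $2r$, where $C'$ does not depend on $r$. Given variables at such distances are bad independently. Since a lineage has length at most $nr$, \eqref{eq:count} bounds the probability that such a lineage exists by $(C''r^{D(D+1)}e^{-r^c})^\nu$, with $C''$ independent of $r$. This is at most $e^{-\nu}$ for $r$ large enough. Rescaling $n$ completes the proof.
\end{proof}

If $|L'-L|\le1/(2C)$, then $\{L\le-2n\}\cap B(0,2Cn)\subset\{L'\le-n\}$. Consequently, the invasive forms make up an open subset of the unit sphere, and the constant in Lemma~\ref{lem:speed} can be taken uniform on its compact subsets.

\begin{lemma}
\label{lem:growth}
Let $e\in\bbR^D$ be a unit vector. If all unit forms $L$ with $L(e)\ge0$ are invasive, then $\varnothing$ fills every variable.
\end{lemma}
\begin{proof}
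By compactness, there is $\kappa\in(0,1)$ such that Lemma~\ref{lem:speed} holds with a single constant $C$ for all unit forms with $L(e)\ge-\kappa$. Let $\cB_t$ be the closed ball of centre $te$ and radius $\kappa t$. For $z\ne0$ in the cone $\bigcup_{t\ge0}\cB_t$, let $t=t(z)$ be minimal with $z\in\cB_t$, and set $t(0)=0$. Then $z$ lies on the boundary of $\cB_t$. By minimality, the outer unit normal $u$ at $z$ satisfies $\langle u,e\rangle\ge-\kappa$.

Set $n=\lfloor\sqrt t\rfloor$. Call $z$ \emph{good} if all variables at $z$ are $Cn$-reached from $\{y:\langle u,y-z\rangle\le-n\}$. This fails with probability at most $C'e^{-\sqrt t/C'}$. If $y$ is in this half-space and $|y-z|\le Cn$, then for $t$ large
\[
|y-te|^2\le\kappa^2t^2-2\kappa tn+C^2n^2\le(\kappa t-2)^2,
\]
so $y\in\cB_{t-1}$. Fix $t_0$ large, so that this holds for $t>t_0$ and all $z$ with $t(z)>t_0$ are good with probability at least $1/2$. By the Harris inequality, with some probability $p>0$ this occurs and, in addition, all variables with $t(z)\le t_0$ are errors. On this event, by induction, every variable in $\cB_t$ belongs to a set supported over $\varnothing$ and contained in a ball of radius $O(t+1)$ around the origin.

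Now let $N$ be large, and translate the cone to lattice points $a_1,\dots,a_N$ nearest to $-Ne,-2Ne,\dots,-N^2e$. The origin lies in $a_l+\cB_{lN}$ for each $l$. The conditions concerning $t(z)\le N/8$ are independent for the $N$ cones, so they hold for at least one cone with probability at least $1-(1-p)^N$. The remaining conditions hold for all $N$ cones with probability at least $1-e^{-N^{1/3}}$. In that case all variables at the origin are $O(N^2)$-reached from $\varnothing$.
\end{proof}

\section{Assembling Theorem~\ref{th:main}}
\label{sec:necessity}
The converse of Theorem~\ref{th:sufficient} is the following statement.
\begin{proposition}
\label{prop:necessity}
Consider a system with one or two types, and fix $\eps\in(0,1)$. If $\varnothing$ fills no variable, then $0$ belongs to the convex hull of the rigid forms.
\end{proposition}
Before proving it, note that for a single type the conclusion implies that the family of rules is erosive. Indeed, let $L$ be rigid and let $M_1,\dots,M_k$ be the forms associated with its traces. For $A$ large, each of the forms $AL+M_j$ is positive somewhere on every rule, and their average is $AL$. So $0$ is a convex combination of forms which are positive somewhere on every rule.

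\begin{proof}[Proof of Proposition~\ref{prop:necessity}]
We use induction on $D$ and, for given $D$, on the number of types. If there is one type and no rule, then $0$ is rigid.

Next, suppose that there are two types, labelled so that the set of all variables of type $1$ does not fill $(0,2)$. Consider two systems with a single type. The first is obtained from $\cR_2$ by deleting all elements of type $1$; its rules are non-empty by our assumption. The second consists of the rules of $\cR_1$ with no element of type $2$. In neither system does $\varnothing$ fill a variable, so both families are erosive by induction. They are precisely the families of traces for $L=0$ and $h_2>h_1$. Hence $0$ is rigid.

We may therefore assume that every type has a rule and, if there are two types, that the variables of each type fill those of the other. In particular $D\ge1$, since for $D=0$ the earliest variable has no rule.

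\begin{claim}
\label{claim:boundary}
Every unit form $L$ which is not invasive is a convex combination of rigid forms.
\end{claim}
The claim implies the proposition. Indeed, the non-invasive unit forms make up a compact set. If $0$ were not in its convex hull, there would be a unit vector $e$ with $L(e)<0$ for all of them, contradicting Lemma~\ref{lem:growth}.

To prove the claim, set
\[
g_s^*=\sup\{b:\{L\le-b\}\text{ fills }(0,s)\}\in[0,\infty].
\]
Since $L$ is not invasive, one of these numbers vanishes, say $g_2^*=0$. If there is only one type, we call it $2$ and ignore all mentions of type $1$. Let $g_2=0$ and $g_1=\min(g_1^*,2\rho)$. We compute gains and define tight rules with respect to $L$ and $h=-g$. Let $\gamma>0$ be smaller than the absolute values of all non-zero gains, and set
\[
Z_s=\{(y,s'):L(y)\le g_{s'}-g_s-\gamma\}.
\]

\smallskip\noindent\textbf{Step 1: for no $s$ does $Z_s$ fill $(0,s)$ using only tight rules.}
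Suppose that it does, and let $\xi>0$. Each $(y,s')\in Z_s$ is filled by $\{L\le L(y)-g_{s'}+\xi\}$, at a rate independent of $y$, and this set is contained in $\{L\le-g_s-\gamma+\xi\}$. A union bound over $Z_s\cap B(0,r)$ shows that the latter set fills $(0,s)$. Hence $g_s^*\ge g_s+\gamma$. This is possible only if $s=1$ and $g_1=2\rho$.

In that case, elements of type $2$ in rules of $\cR_1$ have positive gain, so tight rules of type $1$ involve only type $1$. Thus, $L$ is invasive for the system with a single type formed by these rules. By Lemma~\ref{lem:speed} and a union bound, all variables of type $1$ in $B(0,r)$ are $O(r)$-reached from $\{L\le-1\}$, except with probability exponentially small in $r$. Since the variables of type $1$ fill $(0,2)$, we get $g_2^*\ge1$, a contradiction.

\smallskip\noindent\textbf{Step 2: the boundary system.}
Let $\Gamma=\bbZ^D\cap\ker L$, which is a lattice of rank less than $D$. Set $z_2=0$ and choose $z_1\in\bbZ^D$ with $L(z_1)=g_1-g_2$. If this is impossible, then every element of zero gain has the same type as its rule, and we take $z_1=0$. Identify $(z,s)\in\Gamma\times S$ with the variable $(z+z_s,s)$. For each tight rule, keep only its elements of zero gain. This defines rules on $\Gamma\times S$, which inherit the time ordering.

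Translate so that a given variable of type $s$ of this layer sits at the origin. Then all the elements deleted from the rules which can be used to reach it belong to $Z_s$. By Step 1, the new rules are therefore non-empty, and in the new system $\varnothing$ fills no variable. By induction, it has rigid forms $M_1,\dots,M_k$, with offsets $h^1,\dots,h^k$, and a convex combination $\sum_i\alpha_iM_i=0$.

\smallskip\noindent\textbf{Step 3: lifting.}
Extend all forms from the span of $\Gamma$ to $\bbR^D$ by composing with a fixed linear projection. For $A$ large, consider
\[
L_i=AL+M_i\qquad\text{with offsets}\qquad-Ag_s+h^i_s-M_i(z_s).
\]
An element of positive gain for $L$ has positive gain for $L_i$. An element of zero gain for $L$ has the same gain for $L_i$ as it has for $M_i$ in the boundary system. So a rule which is tight for $L_i$ is tight for $L$, and its reduced version is tight for $M_i$. Moreover, its trace contains the trace of the reduced version. Enlarging the sets of an erosive family keeps it erosive, so $L_i$ is rigid. Since $L=\sum_i\alpha_iL_i/A$, Claim~\ref{claim:boundary} follows, and with it the proposition.
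\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If $0$ belongs to the convex hull of the rigid forms, then $f$ is stable by Theorem~\ref{th:sufficient}. Otherwise, apply Proposition~\ref{prop:necessity} to the system \eqref{eq:rules} with errors of density $\eps/2$. For some $s\in\{1,2\}$ and all large $t$, the variable $((0,t),s)$ is $(t-1)$-reached from $\varnothing$ with probability at least $1-e^{-t^c}$. This event involves only errors at positive times. By the comparison in Section~\ref{subsec:systems}, we conclude that $\bbP(\eta_t(0)\ge s)\ge1-e^{-t^c}$.
\end{proof}

\section{Proof of Theorem~\ref{th:example}}
\label{sec:example}
We use coordinates $(x,y,t)$ and write $\mathsf C=(0,0,-1)$, $\mathsf E=(1,0,-1)$, $\mathsf W=(-1,0,-1)$ and $\mathsf N=(0,1,-1)$.

For $f^{\mathrm{sym}}$, take $L=y$ and $h=(0,1/2)$. In a tight rule of type $2$ the north neighbour is $0$, so the rule contains $(\mathsf C,2)$ and $(\mathsf W,2)$. These traces are erosive with the forms $\pm(2x-t)$. In a tight rule of type $1$ neither the centre nor the east neighbour is $2$, so the rule contains $(\mathsf C,1)$ and $(\mathsf E,1)$. These traces are erosive with the forms $\pm(2x+t)$. Thus $y$ is rigid and, by symmetry, so is $-y$. Hence, $f^{\mathrm{sym}}$ is stable.

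For $f^{\mathrm{up}}$, we have
\[
\{(\mathsf C,2),(\mathsf W,2)\},\ \{(\mathsf C,2),(\mathsf N,1)\}\in\cR_2,\qquad\{(\mathsf C,2)\},\ \{(\mathsf C,1),(\mathsf E,1)\}\in\cR_1.
\]
Let $L=\alpha x+\beta y+\sigma t$ be rigid. If $\sigma>0$, the first and last of these rules require $-\alpha\ge\sigma$ and $\alpha\ge\sigma$, which is impossible. So a vanishing convex combination of rigid forms can only involve forms with $\sigma=0$. For such a form, the third rule requires $h_2>h_1$, as otherwise its trace is empty. The second requires $\beta>h_2-h_1$, as otherwise its trace is $\{\mathsf C\}$. Therefore $\beta>0$ for all these forms, and $f^{\mathrm{up}}$ is not stable.

Now consider a square of $2$s of side $n$, without noise. Its top row turns into $1$s from west to east, and then into $0$s from east to west. This takes $2n$ steps, and only then can the next row begin to change. The same happens from the bottom for $f^{\mathrm{sym}}$, so at least $n^2$ steps are needed in both cases.

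Finally, the two automata coincide on configurations with no $2$s and on those with no $0$s. It remains to consider a half-plane of $2$s surrounded by $0$s. If the half-plane contains the west neighbours of all its sites, then nothing changes. Otherwise, it contains their east neighbours, so none of its sites ever becomes $0$. Consequently, only sites with a nearest neighbour in its complement can change. This completes the proof.

\end{document}
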